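\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\AH}{A^2_H}
\newcommand{\Dom}{\mathrm{Dom}_1(\partial L)}
\newcommand{\done}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Anti-selfdual Lagrangians and evolution equations:\\
A short construction of the semi-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Ghoussoub and Tzou associated to an anti-selfdual (ASD) Lagrangian $L$ on a
Hilbert space a semi-group whose orbits solve
$-(\dot x+\omega x,x)\in\partial L(x,\dot x+\omega x)$ and minimize a convex
action with minimum zero. We give a short, self-contained proof of their
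theorem. The implicit Euler polygons have bounded speed and almost zero action,
so any weak limit of them is a solution. The argument covers all real $\omega$
at once, and the hypothesis of uniform convexity is not needed. One point in the
original statement requires correction: for some of the initial values it
allows, the orbit is nowhere differentiable and the action has no minimizer. We
give such an example, and we prove all the conclusions of the theorem for every
initial value for which they are true.

\tableofcontents

\section{Introduction}

This paper returns to the main result of Ghoussoub and Tzou
\cite[Theorem 4.1]{GT}, which belongs to the variational theory of {\it
anti-selfdual Lagrangians} begun in \cite{G1}. Given such a Lagrangian $L$ on a
Hilbert space $H$ and a real number $\omega$, the problem is to solve
\begin{equation}\label{eq}
-\big(\dot x(t)+\omega x(t),\,x(t)\big)\in
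\partial L\big(x(t),\,\dot x(t)+\omega x(t)\big)
\end{equation}
with $x(0)=x_0$, by showing that the action
\begin{equation}\label{action}
I_{x_0}(u)=\int_0^T e^{2\omega t}L(u,\dot u+\omega u)\,dt
+\tfrac12\|u(0)\|^2-2\ip{x_0}{u(0)}+\|x_0\|^2+\tfrac12\|e^{\omega T}u(T)\|^2
\end{equation}
attains the value zero. For gradient flows, principles of this type are due to
Brezis and Ekeland \cite{BE} and to Nayroles \cite{N}.

The proof in \cite{GT} starts from a duality theorem on path space, taken from
\cite{G1}, and applies it to a regularization $L_\lambda$ of $L$. One has to
check that $L_\lambda$ is ASD and uniformly convex, that several implicitly
defined maps are Lipschitz, that the regularized solutions are $C^1$, and that
their velocities are bounded independently of $\lambda$. The later treatment in
\cite[Section 5.1]{G2} also goes through $\lambda$-regularization.

The shortest alternative that we know of uses maximal monotone operators. One
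first shows that $L$ represents such an operator (\cite{BS}, \cite{G2}), and then
appeals to K\=omura's generation theorem \cite{K}, which carries most of the
difficulty. Its standard proof (\cite[Th\'eor\`eme 3.1]{Br}; see also
\cite{PS}) sets up the Yosida approximation, solves the approximate equations by
the Cauchy--Lipschitz theorem, bounds their velocities, compares two
approximations to obtain strong convergence, and identifies the limit through a
closedness property of the operator induced on $L^2(0,T;H)$. The case $\omega<0$
is covered by a further perturbation theorem. The discrete construction of
Crandall and Liggett \cite{CL} likewise rests on comparing two approximations.

Of these steps we keep only the solvability of one implicit time step and the
bound on the velocity, and we prove both. The reason this suffices is that
(\ref{eq}) amounts to $L(x,p)+\ip{x}{p}=0$ with $p=\dot x+\omega x$. The first
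term is convex. The second is not, but along a path it integrates to a convex
boundary term. Weak convergence is therefore enough to pass to the limit. No
Lagrangian or operator is regularized, no auxiliary differential equation is
solved, and no two approximations are compared. Apart from calculus in Hilbert
space, we use only weak compactness of balls, weak lower semi-continuity of
closed convex functions, Fatou's lemma, and the projection onto a closed convex
set.

The ingredients have a history, and what we offer is their assembly into a
direct proof. Lemma \ref{step} is a Hilbert space form of the theorem of
Burachik and Svaiter \cite{BS}, and its proof uses a device found there and in
Simons and Z\u{a}linescu \cite{SZ}. The Euler scheme and its velocity bound are
classical \cite{CL}. Closest to our limit argument are the work of Stefanelli
\cite{St}, who studies the convergence of the Euler scheme for gradient flows
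through the Brezis--Ekeland functional, and that of Visintin \cite{V} on the
stability of monotone flows through such functionals. Lemma \ref{closure} and the
integrated inequality (\ref{integrated}) are adapted from standard arguments for
monotone operators \cite{Br}.

A word on the statement is necessary. Theorem 4.1 of \cite{GT} is announced for
$x_0$ in the set
\[
\Dom=\{x\in H;\ (p,0)\in\partial L(x,q)\ \text{for some } p,q\in H\},
\]
but its proof and its applications there take $x_0=0\in\Dom$. (We refer
throughout to the 2005 preprint.) For general $x_0\in\Dom$ the assertion is false
as printed, since the orbit need not belong to the space on which $I_{x_0}$ is
defined. The natural set of initial values, which is the one used in \cite{G2},
is
\[
D=\{x\in H;\ -(p,x)\in\partial L(x,p)\ \text{for some } p\in H\},
\]
and it contains $0$ whenever $\Dom$ does. We prove the whole theorem for every
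$x_0\in D$. We also prove it for every $x_0\in\Dom$ whose orbit lies in the path
space, and show that in the remaining cases no minimizer exists.

Section 2 draws from Fenchel's inequality the few facts that we need about $L$.
Section 3 states and proves the theorem. Section 4, which is not used in that
proof, compares the two sets of initial values and gives the counterexample.

\section{ASD Lagrangians and the implicit Euler step}

Let $H$ be a real Hilbert space, and let $L:H\times H\to\R\cup\{+\infty\}$ be
convex, lower semi-continuous and not identically $+\infty$. Its conjugate is
$L^*(q,y)=\sup_{x,p}\{\ip{q}{x}+\ip{y}{p}-L(x,p)\}$.

\begin{definition}\rm
Following \cite{G1}, $L$ is called {\it anti-selfdual} if $L^*(p,x)=L(-x,-p)$ for
all $x,p\in H$. The {\it gap} of $L$ is the function
\[
G(x,p)=L(x,p)+\ip{x}{p}.
\]
\end{definition}

From now on $L$ is ASD. The identity $L(x,p)=L^*(-p,-x)$ can then be written as
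\begin{equation}\label{sup}
G(x,p)=\sup_{y,q\in H}\big\{\ip{x-y}{p-q}-G(y,q)\big\}.
\end{equation}

\begin{lemma}\label{fenchel}
For all $x,p,y,q\in H$,
\begin{equation}\label{basic}
\ip{x-y}{p-q}\le G(x,p)+G(y,q),
\end{equation}
with equality if and only if $-(q,y)\in\partial L(x,p)$. In particular $G\ge0$,
and $G(x,p)=0$ if and only if $-(p,x)\in\partial L(x,p)$.
\end{lemma}

\noindent{\bf Proof:} The right side of (\ref{basic}) minus the left side equals
$L(x,p)+L^*(-q,-y)+\ip{q}{x}+\ip{y}{p}$. The first assertion is thus Fenchel's
inequality with its equality case. For the second, take $(y,q)=(x,p)$.\done

Hence $D$ is the set of those $x$ for which $G(x,p)=0$ for some $p$. The next
lemma solves one implicit time step, and shows in passing that $D$ is not empty.

\begin{lemma}\label{step}
For every $a\in H$ and $\lambda>0$, there exist $x,p\in H$ with $G(x,p)=0$ and
$x=a+\lambda p$.
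\end{lemma}

\noindent{\bf Proof:} Since $L$ has a continuous affine minorant, the convex lower
semi-continuous function
\[
(x,p)\mapsto L(x,p)+\frac{\|x-a\|^2+\|a+\lambda p\|^2}{2\lambda}
\]
is coercive, and so has a minimizer $(x,p)$. Put $q=(x-a)/\lambda$ and
$y=a+\lambda p$. The quadratic term has gradient $(q,y)$ at this point, so
minimality gives $-(q,y)\in\partial L(x,p)$. As $x-y=\lambda(q-p)$, the equality
case of (\ref{basic}) reads
\[
G(x,p)+G(y,q)=-\lambda\|p-q\|^2.
\]
Since $G\ge0$, we get $G(x,p)=0$ and $p=q$.\done

The following lemma is needed only for initial values outside $D$.

\begin{lemma}\label{closure}
The closure $\overline D$ is convex and contains $\Dom$.
\end{lemma}

\noindent{\bf Proof:} The convex set $\{a;\ G(a,q)<\infty\text{ for some }q\}$,
which is a projection of the domain of $L$, contains $D$ and $\Dom$. It is enough
to show that $D$ is dense in it. Let $G(a,q)<\infty$ and take
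$x=a+\lambda p\in D$ from Lemma \ref{step}. Multiplying
$\ip{x-a}{p-q}\le G(a,q)$ by $\lambda$ gives
$\|x-a\|^2\le\lambda\|q\|\,\|x-a\|+\lambda G(a,q)$. Hence $x\to a$ as
$\lambda\to0$.\done

\section{The variational principle for evolution equations}

For $T>0$, let $\AH$ be the Hilbert space of absolutely continuous paths
$u:[0,T]\to H$ with $\dot u\in L^2_H=L^2(0,T;H)$, normed by
$(\|u(0)\|^2+\int_0^T\|\dot u\|^2dt)^{1/2}$. For such paths, (\ref{eq}) is
understood to hold for almost every $t$.

\begin{theorem}\label{main}
Let $L$ be an ASD Lagrangian on $H\times H$ and let $\omega\in\R$. There is a
semi-group $(T_t)_{t\ge0}$ of maps of $H$, with $T_0=\mathrm{Id}$, that has the
following properties. Here $x(t)=T_tx_0$, and $T>0$ is arbitrary.
\begin{enumerate}
\item For all $a,b\in H$ and $t\ge0$, we have
$\|T_ta-T_tb\|\le e^{-\omega t}\|a-b\|$.
\item If $x_0\in D$, then $x$ is locally Lipschitz in $t$, stays in $D$ and solves
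(\ref{eq}). It is the unique minimizer of $I_{x_0}$ on $\AH$, and
$I_{x_0}(x)=0$.
\item If $x_0\in\overline D$, in particular if $x_0\in\Dom$, then
$\inf_{\AH}I_{x_0}=0$ and every minimizing sequence converges to $x$ uniformly on
$[0,T]$. If $x\in\AH$, then $x$ solves (\ref{eq}) and is the unique minimizer.
Otherwise there is no minimizer.
\end{enumerate}
\end{theorem}

The first two assertions contain the three cases listed in \cite{GT}. For $t>0$
the map $T_t$ is a strict contraction if $\omega>0$, and it is $1$-Lipschitz if
$\omega=0$. If $\omega<0$, its Lipschitz constant is locally bounded in $t$, and
the orbits in $D$ are still locally Lipschitz in $t$.

We begin by expressing the action through the gap. For $u\in\AH$, set
\[
E(u)=\int_0^Te^{2\omega t}G(u,\dot u+\omega u)\,dt\in[0,+\infty].
\]
By Lemma \ref{fenchel}, $u$ solves (\ref{eq}) exactly when $E(u)=0$. The product
rule gives
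\begin{equation}\label{chain}
\int_0^te^{2\omega s}\ip{u}{\dot u+\omega u}\,ds
=\tfrac12e^{2\omega t}\|u(t)\|^2-\tfrac12\|u(0)\|^2,
\end{equation}
and therefore
\begin{equation}\label{split}
I_{x_0}(u)=E(u)+\|u(0)-x_0\|^2.
\end{equation}
Applying (\ref{chain}) to a difference $u-w$ of paths in $\AH$ and using
(\ref{basic}), we also get
\begin{equation}\label{compare}
e^{2\omega t}\|u(t)-w(t)\|^2\le\|u(0)-w(0)\|^2+2E(u)+2E(w),\qquad 0\le t\le T.
\end{equation}
Thus $I_{x_0}\ge0$, its zeros are the solutions that start at $x_0$, and it has at
most one zero. The substance of the theorem is that a zero exists.

\begin{proposition}\label{exist}
If $x_0\in D$, there is a Lipschitz path $u:[0,T]\to H$ with $I_{x_0}(u)=0$.
\end{proposition}

\noindent{\bf Proof:} Choose $p_0$ with $G(x_0,p_0)=0$. Let $h=T/n$, with $n$ so
large that $|\omega|h\le\frac12$. Lemma \ref{step}, applied with
$a=x_{k-1}/(1+\omega h)$ and $\lambda=h/(1+\omega h)$, gives successively pairs
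$(x_k,p_k)$, $1\le k\le n$, such that
\[
G(x_k,p_k)=0\quad\text{and}\quad x_k-x_{k-1}=hv_k,
\]
where $v_k=p_k-\omega x_k$ for $0\le k\le n$. By (\ref{basic}),
\[
0\ge\ip{x_k-x_{k-1}}{p_k-p_{k-1}}=h\ip{v_k}{(1+\omega h)v_k-v_{k-1}}.
\]
Hence $(1+\omega h)\|v_k\|\le\|v_{k-1}\|$, and so
$\|v_k\|\le C:=e^{2|\omega|T}\|v_0\|$ for all $k\le n$.

Let $u_n$ be the piecewise affine path with $u_n(kh)=x_k$, and let $(y_n,q_n)$ be
the step function equal to $(x_k,p_k)$ on $((k-1)h,kh]$. Then, almost everywhere,
\begin{equation}\label{near}
\|\dot u_n\|\le C,\qquad\|y_n-u_n\|\le Ch,\qquad q_n=\dot u_n+\omega y_n.
\end{equation}
The $C$-Lipschitz paths starting at $x_0$ form a bounded closed convex subset of
$\AH$, so a subsequence of $(u_n)$ converges weakly to such a path $u$. By
(\ref{near}), the triples $(y_n,q_n,u_n(T))$ then converge weakly to
$(u,\dot u+\omega u,u(T))$ in $L^2_H\times L^2_H\times H$. On this space consider
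\[
\Phi(y,q,z)=\int_0^Te^{2\omega t}L(y,q)\,dt
+\tfrac12e^{2\omega T}\|z\|^2-\tfrac12\|x_0\|^2.
\]
This functional is convex, and it is lower semi-continuous by Fatou's lemma,
applied to $L$ minus a continuous affine minorant. It is therefore weakly lower
semi-continuous. Since $L(y_n,q_n)=-\ip{y_n}{q_n}$, we obtain from (\ref{chain})
and (\ref{near}) that
\[
\Phi(y_n,q_n,u_n(T))=\int_0^Te^{2\omega t}
\big(\ip{u_n}{\dot u_n+\omega u_n}-\ip{y_n}{\dot u_n+\omega y_n}\big)\,dt=O(h).
\]
Consequently $0\le I_{x_0}(u)=\Phi(u,\dot u+\omega u,u(T))\le0$.\done

\noindent{\bf End of proof of Theorem \ref{main}:}
{\it The semi-group, and assertions 1 and 2.}
Let $a\in D$. By uniqueness, the solutions that Proposition \ref{exist} provides
for different $T$ fit together into a locally Lipschitz solution $u_a$ on
$[0,\infty)$ with $u_a(0)=a$. This solution stays in $D$. Indeed, any $t\ge0$ is a
limit of times $t_j$ at which $G(u_a(t_j),p_j)=0$ with $(p_j)$ bounded, and a weak
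cluster point $p$ of $(p_j)$ satisfies $L(u_a(t),p)\le-\ip{u_a(t)}{p}$.

Since (\ref{eq}) is autonomous, uniqueness shows that $S_ta=u_a(t)$ defines a
semi-group on $D$. By (\ref{compare}), $S_t$ is $e^{-\omega t}$-Lipschitz, so the
semi-group extends by continuity to $\overline D$. This set is convex by Lemma
\ref{closure}; let $P$ be the nearest point projection onto it. Put
$T_0=\mathrm{Id}$ and $T_t=S_tP$ for $t>0$. As $P$ is $1$-Lipschitz and fixes
$\overline D$ pointwise, $(T_t)$ is a semi-group on $H$ that satisfies assertions 1
and 2.

\smallskip
{\it Assertion 3.} Let $x_0\in\overline D$ and let $a\to x_0$ within $D$, so that
$u_a\to x$ uniformly on $[0,T]$. By (\ref{split}),
$I_{x_0}(u_a)=\|a-x_0\|^2\to0$, and the infimum is zero. Taking $w=u_a$ in
(\ref{compare}) and passing to the limit, we find
\[
e^{2\omega t}\|u(t)-x(t)\|^2\le2I_{x_0}(u)\qquad(u\in\AH,\ 0\le t\le T).
\]
So minimizing sequences converge uniformly to $x$, and no path other than $x$ can
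be a minimizer.

Suppose finally that $x\in\AH$, and let $G(y,q)<\infty$. By (\ref{basic}),
$\ip{u_a-y}{\dot u_a+\omega u_a-q}\le G(y,q)$ almost everywhere. Integrating over
$[t,t+h]\subset[0,T]$ and letting $a\to x_0$ gives
\begin{equation}\label{integrated}
\tfrac12\|x(t+h)-y\|^2-\tfrac12\|x(t)-y\|^2
+\int_t^{t+h}\ip{x-y}{\omega x-q}\,ds\le hG(y,q).
\end{equation}
At any $t\in(0,T)$ where $x$ is differentiable, divide by $h$ and let $h\to0$. We
get
\[
\ip{x(t)-y}{\dot x(t)+\omega x(t)-q}\le G(y,q)\qquad\text{for all }y,q\in H.
\]
By (\ref{sup}), $G(x(t),\dot x(t)+\omega x(t))=0$. Hence $x$ solves (\ref{eq}) and
$I_{x_0}(x)=0$.\done

\section{Admissible initial values}

\subsection{The origin, and gradient flows}

Suppose that $0\in\Dom$, say $(p,0)\in\partial L(0,q)$. The equality case of
(\ref{basic}), for the pairs $(0,q)$ and $(0,-p)$, gives $G(0,q)+G(0,-p)=0$. Hence
$0\in D$. Assertion 2 of Theorem \ref{main} therefore covers the case treated in
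the proof of \cite[Theorem 4.1]{GT}. This is also the case used in Section 5 of
that paper, where other initial values are reached by translation.

Next let $L(x,p)=\varphi(x)+\varphi^*(-p)$, with $\varphi$ proper, convex and lower
semi-continuous. If $(p,0)\in\partial L(x,q)$, then $p\in\partial\varphi(x)$, that
is, $G(x,-p)=0$. So for gradient flows $\Dom\subset D$, and assertion 2 applies on
all of $\Dom$.

\subsection{A counterexample with the transport operator}

For general $L$, the last alternative in assertion 3 does occur, even under all
the hypotheses of \cite[Theorem 4.1]{GT}.

\begin{proposition}\label{counter}
There exist an ASD Lagrangian $L$ on $H=L^2(\R/\mathbb Z)$, with
$L(u,p)-\frac12\|u\|^2$ jointly convex, and a point $x_0\in\Dom$ with the following
property. For every $\omega\in\R$ and $T>0$, the functional $I_{x_0}$ has no
minimizer in $\AH$, and (\ref{eq}) has no solution in $\AH$ that starts at $x_0$.
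\end{proposition}

\noindent{\bf Proof:} A prime denotes the derivative in the space variable
$s\in\R/\mathbb Z$. Let $\varphi(u)=\frac12\|u\|^2$ if $u\ge0$, and
$\varphi(u)=+\infty$ otherwise. Define
\[
L(u,p)=\varphi(u)+\Psi(u,p),\qquad
\Psi(u,p)=\sup_{v\in C^\infty(\R/\mathbb Z)}
\big\{\ip{v'}{u}-\ip{v}{p}-\varphi(v)\big\}.
\]
Then $\Psi\ge0$ is convex and lower semi-continuous, $L(0,0)=0$, and
$L(u,p)-\frac12\|u\|^2$ is convex. If $u$ is smooth, then
$\Psi(u,p)=\varphi^*(-u'-p)$, because the smooth nonnegative functions are dense
in the domain of $\varphi$.

\smallskip
{\it $L$ is anti-selfdual.} In the supremum defining $L^*(-q,-y)$, take $u$ smooth
and $p=-u'-r$ with $r\in H$. This gives
\[
L^*(-q,-y)\ge\sup_{u\in C^\infty}\{\ip{u'}{y}-\ip{u}{q}-\varphi(u)\}
+\sup_{r\in H}\{\ip{y}{r}-\varphi^*(r)\}=L(y,q).
\]
For the converse, let $u,y\ge0$, and let $R$ be convolution with a smooth even
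probability density. Then $\varphi(Ru)\le\varphi(u)$, $\varphi(Ry)\le\varphi(y)$
and $\ip{(Ry)'}{u}+\ip{(Ru)'}{y}=0$. Choosing $v=Ry$ in $\Psi(u,p)$ and $v=Ru$ in
$\Psi(y,q)$, we obtain
\[
L(u,p)+L(y,q)\ge-\ip{Ry}{p}-\ip{Ru}{q}.
\]
Letting $R$ tend strongly to the identity yields
$L(u,p)+L(y,q)\ge-\ip{y}{p}-\ip{u}{q}$. This inequality is trivial if $u$ or $y$
fails to be nonnegative. Hence $L^*(-q,-y)\le L(y,q)$.

\smallskip
{\it The initial value.} Let $x_0(s)=1-s$ for $0<s<1$, and let $\mathbf 1$ be the
constant function. For smooth $v\ge0$, integration by parts gives
$\ip{v'}{x_0}-\ip{v}{\mathbf 1}=-v(0)\le0$. So $\Psi(x_0,\mathbf 1)=0$, and for all
$(u,p)$,
\[
L(u,p)\ge\tfrac12\|u\|^2\ge L(x_0,\mathbf 1)+\ip{x_0}{u-x_0}.
\]
Thus $(x_0,0)\in\partial L(x_0,\mathbf 1)$, and $x_0\in\Dom$.

\smallskip
{\it The orbit.} If $a\ge0$ is smooth, then
$G(a,-a-a')=\varphi(a)+\varphi^*(a)-\|a\|^2=0$. The path
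$u(t)=e^{-(1+\omega)t}a(\cdot-t)$ consists of such functions and satisfies
$\dot u+\omega u=-u-u'$. It therefore solves (\ref{eq}) and equals $T_ta$. By
continuity of $T_t$,
\[
T_tx_0=e^{-(1+\omega)t}x_0(\cdot-t).
\]
For $0<h<1$, the function $x_0(\cdot-h)-x_0$ equals $h-1$ on $(0,h)$ and $h$ on
$(h,1)$, so its norm is $\sqrt{h(1-h)}$. Since translations are isometries, the
orbit of $x_0$ is differentiable at no time, and it does not belong to $\AH$. By
assertion 3 of Theorem \ref{main}, $I_{x_0}$ has no minimizer. A solution in $\AH$
starting at $x_0$ would be a minimizer by (\ref{split}), so there is none.\done

\begin{thebibliography}{99}

\bibitem{Br} H. Brezis, {\it Op\'erateurs maximaux monotones et semi-groupes de
contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{BE} H. Brezis and I. Ekeland, {\it Un principe variationnel associ\'e \`a
certaines \'equations paraboliques}, C. R. Acad. Sci. Paris S\'er. A-B 282 (1976),
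A971--A974 and A1197--A1198.

\bibitem{BS} R. S. Burachik and B. F. Svaiter, {\it Maximal monotonicity,
conjugation and the duality product}, Proc. Amer. Math. Soc. 131 (2003),
2379--2383.

\bibitem{CL} M. G. Crandall and T. M. Liggett, {\it Generation of semi-groups of
nonlinear transformations on general Banach spaces}, Amer. J. Math. 93 (1971),
265--298.

\bibitem{G1} N. Ghoussoub, {\it Anti-self-dual Lagrangians: Variational resolutions
of non-self-adjoint equations and dissipative evolutions}, Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire 24 (2007), 171--205.

\bibitem{G2} N. Ghoussoub, {\it A variational theory for monotone vector fields},
arXiv:0804.0230 (2008).

\bibitem{GT} N. Ghoussoub and L. Tzou, {\it Anti-selfdual Lagrangians II: Unbounded
non self-adjoint operators and evolution equations}, arXiv:math/0503574 (2005).

\bibitem{K} Y. K\=omura, {\it Nonlinear semi-groups in Hilbert space}, J. Math. Soc.
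Japan 19 (1967), 493--507.

\bibitem{N} B. Nayroles, {\it Deux th\'eor\`emes de minimum pour certains syst\`emes
dissipatifs}, C. R. Acad. Sci. Paris S\'er. A-B 282 (1976), A1035--A1038.

\bibitem{PS} J. Peypouquet and S. Sorin, {\it Evolution equations for maximal
monotone operators: asymptotic analysis in continuous and discrete time},
arXiv:0905.1270 (2009).

\bibitem{SZ} S. Simons and C. Z\u{a}linescu, {\it A new proof for Rockafellar's
characterization of maximal monotone operators}, Proc. Amer. Math. Soc. 132 (2004),
2969--2972.

\bibitem{St} U. Stefanelli, {\it The discrete Brezis--Ekeland principle}, J. Convex
Anal. 16 (2009), 71--87.

\bibitem{V} A. Visintin, {\it On Fitzpatrick's theory and stability of flows}, Rend.
Lincei Mat. Appl. 27 (2016), 151--180.

\end{thebibliography}
\end{document}
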